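\documentclass[12pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newenvironment{claimproof}{\par\noindent\emph{Proof:} }{\hfill$\square_{Claim}$\par\medskip}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Interpreting a field in strongly minimal groups definable in algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\large\textbf{Abstract}\end{center}

Let $\mathcal G$ be a strongly minimal, non locally modular expansion of a group $G$, definable in an algebraically closed valued field. Pinzon proved that $\mathcal G$ interprets an infinite field when $G$ is the multiplicative group or is, up to finite index, a definable subgroup of the additive group. We give a short proof which treats both groups and all characteristics at once. It applies to every one-dimensional algebraic group.

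\tableofcontents

\chapter{Introduction and general facts}\label{chIntro}

\section{Introduction}

Knowing which triples of points in an affine plane are collinear is enough to reconstruct its field of coordinates \cite{Artin}. Zilber conjectured that something similar happens in every strongly minimal structure that is not locally modular, that is, has a two-dimensional family of plane curves: such a structure should interpret an infinite field.

Hrushovski found counterexamples \cite{Hru}, but the conjecture holds in many geometric settings. Marker and Pillay \cite{MP} proved it for reducts of the complex field that contain addition. Rabinovich \cite{Rab} treated reducts of the affine line, and Hasson and Sustretov \cite{HS} reducts of any algebraic curve. For algebraically closed valued fields, the first result is due to Kowalski and Randriambololona \cite{KR} and concerns expansions of $(K,+)$ in characteristic zero.

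Following Pinzon \cite{Pin}, call a definable group \emph{locally isomorphic} to an algebraic group $H$ if one of its subgroups of finite index is definably isomorphic to a definable subgroup of $H(K)$. The main theorem of \cite{Pin} establishes the conjecture, in all characteristics, for expansions of $\mathbb G_m$ and of groups locally isomorphic to $\mathbb G_a$. Hasson, Onshuus and Pinzon \cite{HOP} gave a revised and extended version, which also identifies the field. Castle, Hasson and Ye \cite{CHY} then removed the assumption of a group operation by reducing to \cite{HOP}.

The proofs in \cite{Pin,HOP} need a family of curves with infinitely many first derivatives at a point, which takes work in positive characteristic. In the additive case it is obtained by analysing power series and their Frobenius twists. In the multiplicative case one may first have to construct a second group and identify it, using the structure theory of definable groups, in order to return to the additive case.

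Here we prove Pinzon's theorem for groups locally isomorphic to any one-dimensional algebraic group. This is Theorem \ref{main}. Let $f$ be a branch of a definable curve that is not a coset, and write
\[
f(a\oplus x)\ominus f(a)\ominus f(x)=s(a)x^m+\text{terms of higher order in }x .
\]
The leading coefficient $s$ is a nonzero function that vanishes at $a=0$, so it cannot be constant. We use it in place of the derivative. One count of intersection points shows that the structure detects when three points $(s(a_i),s(b_i))$ are collinear, and this gives a field configuration. All we ask of the exponent $m$ is that the equation $z^m=\lambda$ have a finite, nonempty set of solutions. Thus separability never comes up, and we need no Frobenius twists, compositions of curves or auxiliary group. We also work in a complete elementary \emph{extension}, so the analytic arguments need not be turned into first order statements.

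The strategy of detecting tangency by counting intersections goes back to Zilber, Rabinovich, and Marker and Pillay. As in \cite{KR,Pin}, the count rests on the fact that under a small perturbation intersections persist and a tangency splits. The difference between a curve and its translates is taken from the additive case of \cite{Pin}, which builds on \cite{HS}. Our verification of the field configuration follows \cite[\S2.3]{EHP}. The outside results we use are the Facts stated below and textbook material.

Chapter \ref{chIntro} continues with background. In Chapter \ref{chPrelim} we prove that isolated zeros persist and we choose a curve. Chapter \ref{chMain} contains the proof of the theorem.

\section{Preliminaries on Model Theory}

Definability and interpretability allow parameters. In a strongly minimal structure, $\acl$ satisfies exchange and its dimension is the Morley rank $\RM$. An uncountable strongly minimal structure in a countable language is saturated.

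A strongly minimal group $(G,\oplus,0,\ldots)$ is Abelian \cite{Rei}, and we write $\ominus$ for subtraction in $G$ and in $G^2$. The \emph{stabilizer} of a strongly minimal set $Y\subseteq G^2$ is the group
\[
\Stab(Y):=\{c\in G^2: Y\cap(Y\ominus c)\text{ is infinite}\}.
\]
It is definable over the same parameters as $Y$. The next fact is a standard consequence of \cite{HP}; see \cite[Theorem 7.2]{CH} and \cite[\S3.2]{EHP}.

\begin{fact}\label{nonaffine}
A saturated, strongly minimal, non locally modular expansion of a group $G$ defines a strongly minimal set $Y\subseteq G^2$ with finite stabilizer.
\end{fact}

\begin{lemma}\label{descent}
If an elementary extension of $\mathcal G$ interprets an algebraically closed field, then $\mathcal G$ interprets an infinite field.
\end{lemma}

\begin{proof}
That given formulas define a field on which $x\mapsto x^2-x$ is onto is a first order condition on their parameters, so it can be met in $\mathcal G$. The map is not injective, so such a field is infinite.
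\end{proof}

\section{Field Configurations}

We use Hrushovski's field configuration theorem in the following form; see \cite{Bou} and \cite[\S2.3]{EHP}.

\begin{fact}\label{config}
Let $\mathcal N$ be a saturated strongly minimal structure with $\acl(\emptyset)$ infinite. Suppose that $\alpha,\beta,\gamma,x,y,z$ are tuples from $\mathcal N$ such that:
\begin{enumerate}
\item $\alpha,\beta,\gamma$ have rank $2$ and $x,y,z$ have rank $1$.
\item The six tuples are pairwise independent and together have rank $5$.
\item $(\alpha,\beta,\gamma)$ has rank $4$, and $(\alpha,x,y)$, $(\beta,y,z)$, $(\gamma,x,z)$ have rank $3$.
\item Every tuple $\alpha'$ from $\acl(\alpha)$ with $y\in\acl(\alpha',x)$ has rank $2$, and likewise for $(\beta,y,z)$ and $(\gamma,x,z)$.
\end{enumerate}
Then $\mathcal N$ interprets an algebraically closed field.
\end{fact}

Clause 4 is the usual condition that the canonical base of $(x,y)$ over $\acl(\alpha)$ have rank $2$. Indeed, when $\acl(\emptyset)$ is infinite, every imaginary is interalgebraic with a real tuple.

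\section{Valued Fields}

Let $\mathbb K=(K,+,\cdot,v,\Gamma)$ be an algebraically closed, nontrivially valued field, with the valuation topology. \emph{Balls} are taken with respect to $v$, so they are definable. Quantifier elimination has the following well known consequences (see \cite{Rob,vdD}).

\begin{fact}\label{acvf}\leavevmode
\begin{enumerate}
\item Every algebraically closed valued field extending $\mathbb K$ is an elementary extension.
\item A definable subset of a variety is a finite union of sets $V\cap O$, with $V$ irreducible and Zariski closed and $O$ open. In particular, an infinite definable subset of an irreducible curve has interior in that curve.
\item On $K$, model theoretic and field theoretic algebraic closure agree.
\end{enumerate}
\end{fact}

The next lemma is a standard use of Hahn series.

\begin{lemma}\label{complete}
$\mathbb K$ has an elementary extension whose topology is given by a complete non-Archimedean absolute value, and whose nonempty open sets are uncountable.
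\end{lemma}

\begin{proof}
The Hahn field $K((t^{\mathbb Q}))$ is algebraically closed, and it is complete for $|x|=2^{-\ord_t x}$ \cite{Poo}. Its discs are uncountable. Extend $v$ by giving a series with leading term $at^r$ the value $(r,v(a))$ in the lexicographic product $\mathbb Q\times\Gamma$. The extension is elementary by Fact \ref{acvf}. The ball $v(x)>(r,\gamma)$ lies between the discs $\ord_t x>r$ and $\ord_t x\geq r$, so $v$ and $|\cdot|$ define the same topology.
\end{proof}

The absolute value need not be definable. We use it only to speak of analytic functions and manifolds, for which the implicit and inverse function theorems hold \cite[Part II]{Ser}.

\chapter{Preliminaries}\label{chPrelim}

\section{Intersections in complete fields}

In this section $K$ is algebraically closed and complete for a nontrivial non-Archimedean absolute value. Let $T_n$ be the Banach algebra of power series converging on the closed unit polydisc of $K^n$, normed by the largest absolute value of a coefficient.

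\begin{fact}[{\cite[\S\S2.2--2.3]{Bos}}]\label{tate}
The ring $T_n$ is Noetherian and its ideals are closed. Its maximal ideals are the ideals of the points of the polydisc, and every prime ideal is an intersection of maximal ideals. A nonzero element of $T_1$ has finitely many zeros.
\end{fact}

The following is a form of the classical open mapping theorem for analytic maps.

\begin{lemma}\label{persist}
Let $F=(F_1,\ldots,F_n)$ be analytic near $(u_0,x_0)\in K\times K^n$, and let $x_0$ be an isolated zero of $F(u_0,\cdot)$. If $V$ is a neighborhood of $x_0$, then $F(u,\cdot)$ has a zero in $V$ for all $u$ close enough to $u_0$.
\end{lemma}

\begin{proof}
Translate and rescale the variables so that $(u_0,x_0)=0$, each $F_i$ lies in $T_{n+1}$, and the closed unit polydisc of $K^n$ lies in $V$ and contains no other zero of $F(0,\cdot)$.

The ideal $(u,x_1,\ldots,x_n)$ has height at least $n+1$. By Krull's height theorem it properly contains a prime $P\supseteq(F_1,\ldots,F_n)$. By Fact \ref{tate}, $P$ vanishes at some point besides the origin, and there $u\neq0$. So $u$ is a nonzero element of the domain $R:=T_{n+1}/P$, which we equip with the quotient norm. As $uR$ is closed, Banach's bounded inverse theorem gives $\rho>0$ with $\|ur\|\geq\rho\|r\|$ for all $r\in R$.

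Let $c\in K$ with $|c|<\rho$, and suppose that $(u-c)r=1$ in $R$. Evaluating at the origin gives $1=|c|\,|r(0)|\leq|c|\,\|r\|$. Hence
\[
\rho\|r\|\leq\|ur\|=\|1+cr\|\leq|c|\,\|r\|,
\]
which is absurd. So $u-c$ lies in a maximal ideal of $R$, and this ideal is a point $(c,x)$ of the polydisc where $F$ vanishes.
\end{proof}

\section{Preliminaries on Groups}\label{groups}

Let $\mathcal G=(G,\oplus,\ldots)$ be a strongly minimal, non locally modular structure definable in $\mathbb K$, where $G$ is locally isomorphic to a one-dimensional algebraic group $H$. Replacing $\mathbb K$ by an elementary extension replaces $\mathcal G$ by an elementary extension. We do this twice: first to obtain a set $Y$ as in Fact \ref{nonaffine}, and then to apply Lemma \ref{complete}.

\begin{quote}
\textbf{From here on $\mathbb K$ is as in the conclusion of Lemma \ref{complete}, and $Y\subseteq G^2$ is strongly minimal in $\mathcal G$ with finite stabilizer.}
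\end{quote}

Identify a subgroup $A$ of finite index in $G$ with a definable subgroup of $H(K)$. Shrinking $A$, we may assume that $H$ is connected. As $A$ is infinite it has interior, so it is open in $H(K)$. Declaring each coset of $A$ to be an open copy of $A$ makes the Abelian group $G$ a one-dimensional analytic group.

A rational function on $H$ with a simple zero at the identity is a definable analytic chart there. We use it to identify a neighborhood of $0\in G$ with a ball around $0\in K$. (For $\mathbb G_a$ and $\mathbb G_m$, take $x$ and $x-1$.) Since $x\ominus0=x$ and $x\ominus x=0$, near the origin we have
\begin{equation}\label{minus}
x\ominus x'=x-x'+\text{terms of degree at least }2.
\end{equation}
Let $\pi:G^2\to G$ be the first projection.

\begin{lemma}\label{curve}
We may assume that $\pi$ has finite fibers on $Y$, that $Y$ is a one-dimensional analytic submanifold of $G^2$, and that near $(0,0)$ it is the graph of an analytic function $f$ with $f(0)=0$.
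\end{lemma}

\begin{proof}
If $Y$ met a horizontal or vertical line in an infinite set, the two would differ by a finite set and $\Stab(Y)$ would be infinite. So both projections have finite fibers on $Y$, and $Y$ has no interior.

Translate the part of $Y$ in a given coset of $A^2$ into $A^2\subseteq H^2$. By Fact \ref{acvf}, the result is a finite union of points and open subsets of algebraic curves. Delete those points and the singular points of the union of the curves. What remains coincides, near each of its points, with a smooth algebraic curve. Doing this in each coset removes finitely many points and makes $Y$ a manifold.

Finally, translate a point of $Y$ to the origin, exchange the coordinates if the tangent there is vertical, and apply the implicit function theorem. After these changes $Y$ is still $\mathcal G$-definable and strongly minimal, with finite stabilizer.
\end{proof}

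The function $f$ is $\mathbb K$-definable on a small ball around $0$. For $a$ in this ball put
\[
\bar a:=(a,f(a))\in Y,\qquad Y_a:=Y\ominus\bar a .
\]
Each $Y_a$ passes through the origin.

\chapter{The Additive and Multiplicative Cases}\label{chMain}

Taking $H=\mathbb G_a$ and $H=\mathbb G_m$ in the following statement gives the main theorem of \cite{Pin}.

\begin{thm}\label{main}
Let $\mathbb K$ be an algebraically closed valued field of any characteristic, and let $(G,\oplus)$ be a $\mathbb K$-definable group locally isomorphic to a one-dimensional algebraic group $H$. Then every strongly minimal, non locally modular expansion $\mathcal G$ of $(G,\oplus)$ by $\mathbb K$-definable sets interprets an infinite field.
\end{thm}

By Lemma \ref{descent} it suffices to interpret an algebraically closed field in the setting of Section \ref{groups}. (If the valuation is trivial, definable sets are constructible, and we first pass to $K((t^{\mathbb Q}))$ with its $t$-adic valuation.) It also suffices to do so in a reduct of $\mathcal G$.

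\begin{quote}
\textbf{We fix $Y$ and $f$ as in Lemma \ref{curve} and replace $\mathcal G$ by $(G,\oplus,Y)$. The symbols $\acl$ and $\RM$ refer to this structure.}
\end{quote}

Now $\mathcal G$ is uncountable and its language is countable, so it is saturated.

\section{A notion of slope}

\begin{lemma}\label{slope}
Let $\delta(a,x):=f(a\oplus x)\ominus f(a)\ominus f(x)$. There are a ball $B\ni0$, an integer $m\geq1$ and an analytic function $\eta:B^2\to K$ such that:
\begin{enumerate}
\item For $a,x\in B$ we have $(x,f(x)\oplus\delta(a,x))\in Y_a$ and $\delta(a,x)=x^m\eta(a,x)$.
\item The function $s:B\to K$ given by $s(a):=\eta(a,0)$ is $\mathbb K$-definable and has finite fibers.
\item For distinct $a,a'\in B$ we have $a\ominus a'\notin\pi(\Stab(Y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a closed disc $D\ni0$ such that $\delta$ is given on $D^2$ by a convergent power series, and a ball $B\subseteq D$ around $0$ on whose square $\delta$ is definable. As $\Stab(Y)$ is finite, Clause 3 holds if $B$ is small enough. The first half of Clause 1 just says that $(a\oplus x,f(a\oplus x))\in Y$.

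If $\delta$ were zero, then for all $a\in B$ the set $Y\cap Y_a$ would contain the graph of $f$ over $B$, and $\Stab(Y)$ would be infinite. So we may write $\delta(a,x)=x^m\eta(a,x)$ with $m$ maximal, and then the series $s(a)=\eta(a,0)$ is nonzero. From $\delta(a,0)=0$ we get $m\geq1$, and from $\delta(0,x)=0$ we get $s(0)=0$. Thus $s$ is not constant, and its fibers are finite by Fact \ref{tate}. It is definable because $s(a)=\lim_{x\to0}\delta(a,x)/x^m$.
\end{proof}

We keep this notation for the rest of the chapter.

\section{Detecting collinearity}

\begin{prop}\label{key}
Let $a_1,a_2,a_3,b_1,b_2,b_3\in B$ with $s(a_1)\neq s(a_2)$. Suppose that there are $\lambda\in K^\times$ and $\mu\in K$ with
\[
s(b_i)=\lambda s(a_i)+\mu\qquad(i=1,2,3).
\]
Then $b_3\in\acl(a_1,a_2,a_3,b_1,b_2)$.
\end{prop}

\begin{proof}
Let $E:=\acl(a_1,a_2,a_3,b_1,b_2)$ and assume that $b_3\notin E$. The set $E$ is countable, and it contains the coordinates of $\bar a_1,\bar a_2,\bar a_3,\bar b_1,\bar b_2$ and of the points of $\Stab(Y)$. For $u\in B$, let $S(u)$ be the set of tuples
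\[
(p_1,p_2,p_3,q_1,q_2,q_3)\in Y_{a_1}\times Y_{a_2}\times Y_{a_3}\times Y_{b_1}\times Y_{b_2}\times Y_u
\]
such that
\begin{equation}\label{system}
\pi(p_1)=\pi(p_2)=\pi(p_3),\qquad p_1\ominus q_1=p_2\ominus q_2=p_3\ominus q_3.
\end{equation}
These are six equations in $G$, and the zero tuple $\mathbf 0$ belongs to every $S(u)$. We will show that $S(b_3)$ has the generic number of points, and yet gains a point when $b_3$ is moved.

\begin{claim}\label{finite}
The sets $S(u)$ with $u\in B\setminus E$ are finite and all have the same size.
\end{claim}

\begin{claimproof}
Let $\sigma=(p_1,\ldots,q_3)\in S(u)$. By (\ref{system}) the $q_i$ have a common first coordinate $y$, so $q_1,q_2\in\acl(E,y)$. Next,
\[
p_1\in Y_{a_1}\cap(Y_{a_2}\oplus q_1\ominus q_2).
\]
These two translates of $Y$ differ by an element with first coordinate $a_1\ominus a_2$, so their intersection is finite by Clause 3 of Lemma \ref{slope}. Hence $p_1\in\acl(E,y)$. The same follows for $p_2$ and $p_3$, which share its first coordinate, and for $q_3=q_1\oplus p_3\ominus p_1$. Thus $\sigma\in\acl(E,y)$.

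If $q_3\in\Stab(Y)$, then $y\in E$. Otherwise $\bar u$ lies in the finite set $Y\cap(Y\ominus q_3)$, so $u\in\acl(E,y)\setminus E$, and $y\in\acl(E,u)$ by exchange. In both cases $\sigma\in\acl(E,u)$. By saturation, $S(u)$ is finite.

Finally, $S(u)$ is defined uniformly from $\bar u$ over $E$, and $\bar u$ realizes the unique generic type of $Y$ over $E$. So the size does not depend on $u$.
\end{claimproof}

In particular, $S(b_3)$ is finite.

\begin{claim}\label{stay}
If $V$ is a neighborhood in $(G^2)^6$ of a point of $S(b_3)$, then $S(u)$ meets $V$ for all $u$ close enough to $b_3$.
\end{claim}

\begin{claimproof}
Call the point $(p_1,\ldots,q_3)$. Choose injective analytic parametrizations $\varphi_1,\ldots,\varphi_6$ of $Y$ near the six points $p_i\oplus\bar a_i$ and $q_i\oplus\bar b_i$, sending $0$ to these points. Substitute
\[
\varphi_1(x_1)\ominus\bar a_1,\quad\ldots,\quad\varphi_5(x_5)\ominus\bar b_2,\quad\varphi_6(x_6)\ominus\bar u
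\]
into (\ref{system}), and subtract the two sides of each equation in $G$. In the chart at $0$ we get six equations in $x_1,\ldots,x_6$, analytic in $(u,x)$. For $u=b_3$ the solution $x=0$ is isolated, since $S(b_3)$ is finite. Now apply Lemma \ref{persist}.
\end{claimproof}

\begin{claim}\label{split}
If $V$ is a neighborhood of $\mathbf 0$, then $S(u)$ meets $V\setminus\{\mathbf 0\}$ for all $u\neq b_3$ close enough to $b_3$.
\end{claim}

\begin{claimproof}
Write $(u_1,u_2,u_3):=(b_1,b_2,u)$. For $x,y$ near $0$ consider the points
\begin{equation}\label{points}
p_i=(x,f(x)\oplus\delta(a_i,x))\in Y_{a_i},\qquad q_i=(y,f(y)\oplus\delta(u_i,y))\in Y_{u_i}.
\end{equation}
They satisfy (\ref{system}) exactly when $\delta(u_i,y)\ominus\delta(a_i,x)$ does not depend on $i$.

Choose $z_0$ with $z_0^m=\lambda$, and put $x=zy$, with $(y,z)$ near $(0,z_0)$. By Lemma \ref{slope} and Equation (\ref{minus}),
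\[
\delta(u_i,y)\ominus\delta(a_i,zy)=y^m\theta_i(u,y,z),\qquad\theta_i(u,0,z)=s(u_i)-z^ms(a_i),
\]
where $\theta_i$ is analytic near $(b_3,0,z_0)$. Consider the two equations
\begin{equation}\label{theta}
\theta_1=\theta_2=\theta_3
\end{equation}
in the two unknowns $y,z$. Their solutions are of two kinds.
\begin{itemize}
\item A solution with $y\neq0$ gives, through (\ref{points}), a nonzero point of $S(u)$. This point determines $(y,z)$, and it lies in $V$ when $(u,y,z)$ is close to $(b_3,0,z_0)$.
\item For $y=0$, the equation $\theta_1=\theta_2$ says that $z^m=\lambda$, because $s(a_1)\neq s(a_2)$. Then $\theta_1=\theta_2=\mu$, and the remaining equation says that $s(u)=s(b_3)$.
\end{itemize}
So for $u=b_3$ there are finitely many solutions, and $(0,z_0)$ is one of them. By Lemma \ref{persist}, any given neighborhood of $(0,z_0)$ contains a solution of (\ref{theta}) once $u$ is close enough to $b_3$. As $s$ has finite fibers, $s(u)\neq s(b_3)$ for $u\neq b_3$ close to $b_3$. For such $u$ the solution must be of the first kind.
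\end{claimproof}

Choose pairwise disjoint neighborhoods of the points of $S(b_3)$. For $u\neq b_3$ close to $b_3$, Claim \ref{stay} puts a point of $S(u)$ in each of them. By Claim \ref{split}, the one around $\mathbf 0$ contains a point of $S(u)$ besides $\mathbf 0$. Thus $|S(u)|>|S(b_3)|$. Since balls are uncountable we can take $u\notin E$, and this contradicts Claim \ref{finite}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
The set $s(B)$ is infinite and $\mathbb K$-definable, so it contains a ball $W$. For each $w\in W$ choose $w^*\in B$ with $s(w^*)=w$. Fix distinct $w_1,w_2\in W$.

Let $k$ be a countable elementary submodel of $\mathbb K$ over which $\mathcal G$, $B$, $s$, $w_1^*$, $w_2^*$ and the identifications of Section \ref{groups} are defined. Name the points of $G(k)$ in $\mathcal G$, so that $\acl(\emptyset)$ is infinite. By Fact \ref{acvf}, $w$ and $w^*$ are interalgebraic over $k$ in the sense of fields. By the same fact, for any tuple $c$ from $G$, the points of $\acl(c)$ are algebraic over the field $k(c)$. Each point of $G$ has transcendence degree at most $1$ over $k$, so
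\begin{equation}\label{rank}
\trdeg(c/k)\leq\RM(c).
\end{equation}

For an affine map $g(X)=\lambda X+\mu$ with $\lambda\neq0$ and $g(w_1),g(w_2)\in W$, put
\[
g^*:=(g(w_1)^*,g(w_2)^*)\in G^2.
\]
In the sense of fields, $g^*$ is interalgebraic over $k$ with the coefficients of $g$. Proposition \ref{key}, applied to $(w_1^*,w_2^*,w^*)$ and $(g(w_1)^*,g(w_2)^*,g(w)^*)$, gives
\begin{equation}\label{action}
g(w)^*\in\acl(g^*,w^*)\qquad\text{whenever }w,g(w)\in W.
\end{equation}

Take $r\in W$ and invertible affine maps $g,h$ such that $g$, $h$ and $hg:=h\circ g$ all send $w_1,w_2,r$ into $W$. This is an open condition on $(g,h,r)\in K^5$, and it holds at $(\mathrm{id},\mathrm{id},w_1)$. As balls are uncountable, we can choose the five coordinates algebraically independent over $k$.

\begin{claim}
The tuples
\[
(\alpha,\beta,\gamma,x,y,z):=\bigl(g^*,\ h^*,\ (hg)^*,\ r^*,\ g(r)^*,\ h(g(r))^*\bigr)
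\]
satisfy the hypotheses of Fact \ref{config} in $\mathcal G$.
\end{claim}

\begin{claimproof}
With transcendence degree over $k$ in place of rank, Clauses 1--3 hold for $g$, $h$, $hg$, $r$, $g(r)$, $h(g(r))$, and hence for our six tuples. By (\ref{rank}), all the ranks are at least as large as required.

For single tuples and for pairs, the required rank is the number of entries, so equality holds. The other upper bounds follow from the relations
\[
y\in\acl(\alpha,x),\qquad z\in\acl(\beta,y),\qquad z\in\acl(\gamma,x),\qquad\gamma\in\acl(\alpha,\beta).
\]
The first three are instances of (\ref{action}). For the last, apply (\ref{action}) to $h$ at the points $g(w_1)$ and $g(w_2)$.

For Clause 4, let $\alpha'$ be a tuple from $\acl(\alpha)$ with $y\in\acl(\alpha',x)$, and let $L:=k(\alpha')^{\mathrm{alg}}\subseteq k(g)^{\mathrm{alg}}$. Then $g(r)$ is algebraic over $L(r)$, so $Q(r,g(r))=0$ for some nonzero polynomial $Q$ over $L$. As $r$ is transcendental over $k(g)$, the polynomial $Q(X,g(X))$ is zero. The graph of $g$ is therefore a component of the curve $Q=0$, so the coefficients of $g$ lie in $L$. Hence $\trdeg(\alpha'/k)=2$, and $\RM(\alpha')=2$ by (\ref{rank}). The same argument applies to $h$ at $g(r)$ and to $hg$ at $r$.
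\end{claimproof}

By Fact \ref{config}, $\mathcal G$ interprets an algebraically closed field. By Lemma \ref{descent}, the structure we started with interprets an infinite field.
\end{proof}

\end{document}
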